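\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large On non-separating trees in cohesive graphs:\\ a proof of Locke's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diwan and Tholiya showed that every connected graph of minimum degree at least $m$ contains a copy of any given $m$-vertex tree whose deletion leaves a connected graph.
We prove that for $m\ge 3$ it is enough that $d(u)+d(v)+\dist(u,v)\ge 2m$ for all distinct vertices $u,v$ at distance at most four.
This settles a conjecture of Locke from 1998.
The proof chooses a copy of the tree which leaves a largest possible component. Its main tool is a re-embedding theorem that moves a tree off any prescribed vertex under an average degree condition.
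The bound $2m$ is best possible for every tree, and distance four cannot be replaced by three.
\end{abstract}

\section{Introduction}
A subgraph $H$ of a graph $G$ is {\it non-separating} if $G-V(H)$ is connected.
Non-separating cycles have been a basic tool since the work of Tutte \cite{Tu63} and of Thomassen and Toft \cite{TT81}.
For trees of a prescribed shape, the sharp minimum degree condition is the following.

\begin{thm}[Diwan and Tholiya \cite{DT09}]\label{thm:DT}
For every tree $T$ of order $m$, every connected graph of minimum degree at least $m$ contains a non-separating copy of $T$.
\end{thm}

Theorem~\ref{thm:DT} is the first case of Mader's problem \cite{Ma10} on trees whose deletion preserves $k$-connectivity; see \cite{HL22,LYH24,CFPR} for later work on that problem.
It is also a special case of an older conjecture, which allows vertices of arbitrarily small degree as long as they are far from each other.
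A connected graph $G$ with at least two vertices is {\it $c$-cohesive} if
\begin{equation}\label{eq:coh}
d(u)+d(v)+\dist(u,v)\ge c
\end{equation}
for all distinct $u,v\in V(G)$.

\begin{conj}[Locke \cite{Lo98}]\label{conj:L}
For every tree $T$ of order $m\ge 3$, every $2m$-cohesive graph contains a non-separating copy of $T$.
\end{conj}

Locke, Tracy and Voss \cite{LTV01} proved the conjecture for paths.
Abreu and Locke \cite{AL02} obtained its conclusion for trees of diameter at most four in $(2m+2)$-cohesive graphs.
The graphs of Theorem~\ref{thm:DT} are all $(2m+1)$-cohesive.
To our knowledge, the conjecture has remained open beyond these results.

We prove it in a stronger, local form.
Call a connected graph with at least two vertices {\it locally $c$-cohesive} if \eqref{eq:coh} holds whenever $1\le \dist(u,v)\le 4$.

\begin{thm}\label{main}
For every tree $T$ of order $m\ge 3$, every locally $2m$-cohesive graph contains a non-separating copy of $T$.
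\end{thm}

Examples in Section~\ref{sec:conclusion} show that the bound $2m$, the distance four and the restriction $m\ge3$ are all needed.
A particular consequence is that the minimum degree in Theorem~\ref{thm:DT} can be lowered by one if the vertices of degree $m-1$ are independent.

\begin{cor}\label{cor}
Let $m\ge 3$ and let $G$ be a connected graph of minimum degree at least $m-1$ in which $d(u)+d(v)\ge 2m-1$ for every edge $uv$. Then $G$ contains a non-separating copy of every tree of order $m$.
\end{cor}

Our approach follows the work of Gao, Li, Ma and Xie \cite{GLMX} on cycles of consecutive even lengths, where degree conditions of the kind in Corollary~\ref{cor} also appear.
They find a non-separating even cycle by making one component of its complement maximal, and by rerouting the cycle through any second component.
This type of extremal choice goes back to \cite{Tu63,TT81}.
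For trees it was used by Hong and Liu \cite{HL22}, whose rerouting lemma frees some vertex of a given set under a minimum degree condition.

Two further difficulties arise in cohesive graphs.
First, a second component may contain many vertices of degree $m-1$, which is one too few for a greedy embedding that has to avoid a vertex.
We overcome this by adapting the permutation count in the recent proof of the Erd\H{o}s--S\'os conjecture, found by GPT-6 Astra (see \cite{AB26,RS26,Wo26}).
Second, a component consisting of one vertex may allow no rerouting at all.
We deal with this by making the extremal choice within a restricted family of copies.

\subsection{Proof by reduction}\label{sec:reduction}
Theorem~\ref{main} will follow from two results, one for each difficulty. The first holds in every graph.

\begin{thm}\label{thm:move}
Let $T$ be a subtree of order $m$ in a graph $G$, let $v\in V(T)$, and let $X$ be a nonempty subset of $V(G)\setminus V(T)$. Put $Y=X\cup (V(T)\setminus\{v\})$. If
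$$\sum_{x\in X}|N(x)\cap Y|>(m-2)|X|,$$
then $G[Y]$ contains a copy of $T$.
\end{thm}

To state the second, let $m\ge 4$ and let $G$ be locally $2m$-cohesive.
For each vertex $z$ of degree at most $m-3$, fix a neighbor $z^+$ of $z$, and define
$$W=\bigcup_{z:\ d(z)\le m-3}\{z,z^+\},\qquad Z=\{x\in V(G): d(x)=m-2\}.$$
Let $T'$ be a subtree of $G$ of order $m$. We say that a vertex $x\notin V(T')$ {\it blocks} $T'$ if $d(x)\ge m-2$ and every neighbor of $x$ is a leaf of $T'$.
If there is no such vertex, then $T'$ is {\it unblocked}.

\begin{thm}\label{thm:choice}
Let $T$ be a tree of order $m\ge 4$ and let $G$ be locally $2m$-cohesive.
Then there are an unblocked copy $T_0$ of $T$ avoiding $W$ and a component $B$ of $G-V(T_0)$ such that every copy of $T$ in $G-(B\cup W)$, blocked or not, contains $N(B)$.
\end{thm}

The reduction also uses two short lemmas, both stated in the setting of Theorem~\ref{thm:choice}.

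\begin{lem}\label{lem:deg}
The following hold.
\begin{itemize}
\item[(1)] No two vertices of degree at most $m-1$ are adjacent.
\item[(2)] Let $x\in Z$. The neighbors of $x$ have degree at least $m+1$, and the vertices at distance two from $x$ have degree at least $m$. Every other vertex of $W\cup Z$ is at distance at least four from $x$.
\item[(3)] A vertex of degree $m-1$ lies outside $W\cup Z$ and has no neighbor in this set. A vertex outside $W$ of degree at least $m$ has at least $m$ neighbors outside $W\cup Z$.
\item[(4)] Each $z^+$ has at least $m+1$ neighbors outside $W\cup Z$, all of degree at least $m$.
\end{itemize}
\end{lem}

\begin{proof}
Item (1) and the degree bounds in (2) are immediate from \eqref{eq:coh}.
By \eqref{eq:coh} again, two vertices of degree at most $m-2$ are at distance at least four, and at distance at least five if one of them has degree at most $m-3$. This gives the rest of (2).

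Let $d(z)\le m-3$. The neighbors of $z$, including $z^+$, have degree at least $m+2$, and the vertices at distance two from $z$ have degree at least $m+1$.
By the distance bounds, $z$ is the only neighbor of $z^+$ in $W\cup Z$. This gives (4).

Finally, let $u\notin W$ have a neighbor in $W\cup Z$. By the distance bounds, $N(u)\cap (W\cup Z)$ is either a single vertex of $Z$ or a subset of one pair $\{z,z^+\}$.
In every case $d(u)\ge m+1$, and $d(u)\ge m+2$ if $u$ is adjacent to both $z$ and $z^+$. This gives (3).
\end{proof}

\begin{lem}\label{lem:swap}
Let $T'$ be an unblocked copy of $T$. Let $x\notin V(T')$ have degree $m-2$ or $m-1$, with $N(x)\subseteq V(T')$, and let $v\in V(T')\setminus N(x)$.
Then there is a vertex $w\in N(x)\cup\{v\}$ with $d(w)\ge m$ such that replacing $w$ by $x$ in $T'$ gives a copy of $T$.
\end{lem}

\begin{proof}
The set $M=V(T')\setminus N(x)$ has one or two vertices, and we can replace any vertex $w$ that has no neighbor in $M$ in the tree $T'$.

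Suppose first that $T'[M]$ is connected. As $x$ does not block $T'$, some $c\in N(x)$ is not a leaf of $T'$. Let $w$ be a neighbor of $c$ in $T'$ which is farther from $M$ in $T'$ than $c$ is.
Then $w\in N(x)$, and $w$ has no neighbor in $M$ in $T'$. Moreover, $d(w)\ge m$ by Lemma~\ref{lem:deg}(1).

Otherwise $M$ consists of two vertices that are not adjacent in $T'$, and we take $w=v$. Here $x\in Z$ and $\dist(x,v)=2$, so $d(v)\ge m$ by Lemma~\ref{lem:deg}(2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $G$ be locally $2m$-cohesive. We treat the three-vertex path separately.

\medskip
\textbf{Case 1.} $m\ge 4$.
\medskip

Take $T_0$ and $B$ from Theorem~\ref{thm:choice} and put $R=V(G)\setminus B$. We will show that $R=V(T_0)$.
Since $G$ is connected, we can fix a vertex $v\in N(B)$.

We claim that every copy $T'$ of $T$ in $G[R\setminus W]$ contains all vertices of $R\setminus W$ of degree at least $m$.
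Suppose that $T'$ misses such a vertex $u$. Then $u$ belongs to the set
$$X=R\setminus (V(T')\cup W\cup Z).$$
By Theorem~\ref{thm:choice} we have $N(B)\subseteq V(T')$, so no vertex of $X$ has a neighbor in $B$.
Hence by Lemma~\ref{lem:deg}(3), every vertex of $X$ has at least $m-1$ neighbors in $X\cup V(T')$, and $u$ has at least $m$.
Discarding $v$ lowers each of these numbers by at most one.
So Theorem~\ref{thm:move} gives a copy of $T$ in $G[R\setminus W]$ that avoids $v$. This contradicts Theorem~\ref{thm:choice} and proves the claim.

Next, $W\cap R=\emptyset$. Indeed, each pair $\{z,z^+\}$ lies in one component of $G-V(T_0)$.
If this component were not $B$, then by Lemma~\ref{lem:deg}(4) and the claim, $T_0$ would contain $m+1$ neighbors of $z^+$.

Now suppose that there is a vertex $x\in R\setminus V(T_0)$. As $x\notin W$, the claim shows that $d(x)\in\{m-2,m-1\}$.
The neighbors of $x$ lie in $R$ and have degree at least $m$, so they all belong to $T_0$.
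Since $T_0$ is unblocked, Lemma~\ref{lem:swap} gives a copy of $T$ in $G[R]$ that misses a vertex $w\in R$ of degree at least $m$. This contradicts the claim. So $G-V(T_0)=G[B]$ is connected.

\medskip
\textbf{Case 2.} $m=3$.
\medskip

Here every edge has degree sum at least five, and any two vertices of degree one are at distance at least four.
In particular $G$ is neither a star nor a triangle, so it has a path on four vertices.
Choose a longest path $v_1v_2\ldots v_n$, and subject to this let $d(v_1)$ be minimum.
We may assume that $G-\{v_1,v_2,v_3\}$ has a component $X$ not containing $v_4$. Then $X$ is disjoint from the path and contains no neighbor of $v_1$.

Suppose that $|X|\ge 2$. Since the path is longest, $v_2$ has no neighbor in $X$, and no three-vertex path in $G[X]$ starts at a neighbor of $v_3$.
So $G[X]$ is a star centered at a neighbor of $v_3$.
If $|X|=2$, then its edge has degree sum at most four. If $|X|\ge3$, then it contains two vertices of degree one in $G$ at distance two. Both are impossible.

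Hence $X=\{x\}$. The vertex $x$ cannot be adjacent to both $v_2$ and $v_3$, so $d(x)=1$.
It follows that $X$ is the only such component and that $d(v_1)\ge 2$. By the choice of $v_1$, the neighbor of $x$ is $v_3$.
Let $B$ be the connected graph $G-\{x,v_1,v_2,v_3\}$.
If $v_1$ has a neighbor in $B$, then $xv_3v_2$ is non-separating.
Otherwise $N(v_1)=\{v_2,v_3\}$ and $d(v_2)\ge 3$. Then $v_2$ has a neighbor in $B$, and $xv_3v_1$ is non-separating.
\end{proof}

\subsection{Notation and organization}
Graphs are finite and simple, and a {\it copy} of $T$ is a subgraph isomorphic to $T$, not necessarily induced.
Degrees $d(u)$, neighborhoods $N(u)$ and distances $\dist(u,v)$ are taken in the host graph $G$ unless we name another graph.
We write $N[u]=N(u)\cup\{u\}$. For $B\subseteq V(G)$, the set $N(B)$ consists of the vertices outside $B$ with a neighbor in $B$.
A component is identified with its vertex set. A {\it leaf} of a subtree is a vertex of degree one in that subtree.

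Sections~\ref{sec:move} and~\ref{sec:choice} contain the proofs of Theorems~\ref{thm:move} and~\ref{thm:choice}, and can be read independently.
Section~\ref{sec:conclusion} gives the extremal examples and two open problems.

\section{Proof of Theorem~\ref{thm:move}}\label{sec:move}
The two injections below come from the proof of the Erd\H{o}s--S\'os conjecture; see \cite{RS26,Wo26}, and \cite{MV26} for a presentation with marked prefixes.
What we add is that a branch of $T$ may stay where it is. As a result, each vertex of $T$ is charged only for its non-neighbors in $X$.

Root $T$ at $v$, and let $T_c$ denote the subtree formed by $c$ and its descendants.
A {\it piece} with root $r$ is a subtree of $T$ consisting of a vertex $r$ together with the trees $T_c$ for some, possibly none, of the children $c$ of $r$.
Let $S$ be such a piece and let $x\in A\subseteq X$.
An {\it $(x,A)$-embedding} of $S$ is an injective map $f:V(S)\to V(G)$ taking edges to edges such that $f(r)=x$ and
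$$f(t)=t\quad\mbox{or}\quad f(t)\in A\qquad\mbox{for every } t\in V(S)\setminus\{r\}.$$

Let $n=|X|$. Given an ordering $\pi=(x_1,\ldots,x_n)$ of $X$, call a position $i$ {\it marked} if $i=1$ or $x_1x_i\in E(G)$. In this case $(\pi,i)$ is a {\it marked pair}.
The number of marked pairs is
\begin{equation}\label{eq:total}
(n-1)!\sum_{x\in X}\big(1+|N(x)\cap X|\big).
\end{equation}
A marked pair $(\pi,i)$ is {\it good} for $S$ if $S$ has an $(x_1,\{x_1,\ldots,x_i\})$-embedding, and {\it bad} for $S$ otherwise.
Let $b(S)$ be the number of marked pairs that are bad for $S$.

\begin{lem}\label{lem:count}
Every piece $S$ with root $r$ satisfies
$$b(S)\le (n-1)!\sum_{t\in V(S)\setminus\{r\}}|X\setminus N(t)|.$$
\end{lem}

\begin{proof}
We use induction on $|V(S)|$. If $S$ has one vertex, then $b(S)=0$. Otherwise there are two cases.

\medskip
\textbf{Case 1.} The root $r$ has exactly one child $c$ in $S$.
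\medskip

It is enough to show that
\begin{equation}\label{eq:plant}
b(S)\le (n-1)!\,|X\setminus N(c)|+b(T_c).
\end{equation}
If $x_1$ is adjacent to $c$, then we may send $r$ to $x_1$ and leave $T_c$ in place, so $(\pi,1)$ is good for $S$.
Thus at most $(n-1)!\,|X\setminus N(c)|$ bad pairs have $i=1$.

Let $(\pi,i)$ be bad for $S$ with $i\ge 2$. Obtain $\pi'$ from $\pi$ by interchanging $x_1$ and $x_i$.
Then $i$ is marked in $\pi'$. Let $j$ be the last marked position of $\pi'$ before $i$, which exists since position $1$ is marked.
If $(\pi',j)$ were good for $T_c$, the corresponding embedding would send $c$ to $x_i$, and its vertices in $X$ would lie in $\{x_2,\ldots,x_i\}$.
Sending $r$ to $x_1$ would then show that $(\pi,i)$ is good for $S$. So $(\pi',j)$ is bad for $T_c$.

The map $(\pi,i)\mapsto(\pi',j)$ is injective, because $i$ is the first marked position of $\pi'$ after $j$, and $\pi$ is determined by $\pi'$ and $i$. This proves \eqref{eq:plant}.

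\medskip
\textbf{Case 2.} The root $r$ has at least two children in $S$.
\medskip

Write $S=S_1\cup S_2$, where $S_1$ and $S_2$ are smaller pieces with root $r$ that share no other vertex. It is enough to show that $b(S)\le b(S_1)+b(S_2)$.

Let $(\pi,i)$ be bad for $S$ but good for $S_1$.
Let $a\le i$ be the least marked position such that $(\pi,a)$ is good for $S_1$.
Write $\pi=(x_1,P,Q,D)$, where $P=(x_2,\ldots,x_a)$ and $Q=(x_{a+1},\ldots,x_i)$. Any of the sequences $P,Q,D$ may be empty. Put
$$\pi'=(x_1,Q,P,D)\qquad\mbox{and}\qquad j=1+|Q|.$$
Either $Q$ is empty or it ends in the neighbor $x_i$ of $x_1$, so $j$ is marked in $\pi'$.
The pair $(\pi',j)$ is bad for $S_2$. Otherwise, an $(x_1,\{x_1\}\cup P)$-embedding of $S_1$ and an $(x_1,\{x_1\}\cup Q)$-embedding of $S_2$ would have images meeting only in $x_1$, and together they would make $(\pi,i)$ good for $S$.

The pair $(\pi',j)$ determines $x_1$, $Q$ and the sequence $(P,D)$.
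By the choice of $a$, the sequence $P$ is the shortest initial segment $P'$ of $(P,D)$ with the following two properties: $P'$ is empty or ends in a neighbor of $x_1$, and $S_1$ has an $(x_1,\{x_1\}\cup P')$-embedding.
So $(\pi',j)$ determines $(\pi,i)$. Hence at most $b(S_2)$ marked pairs are bad for $S$ and good for $S_1$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:move}]
The whole tree $T$ is a piece with root $v$, and the image of any $(x,A)$-embedding of $T$ lies in $Y$.
So if $G[Y]$ has no copy of $T$, then every marked pair is bad for $T$. By \eqref{eq:total} and Lemma~\ref{lem:count},
$$\sum_{x\in X}\big(1+|N(x)\cap X|\big)\le \sum_{t\in V(T-v)}|X\setminus N(t)|=\sum_{x\in X}\big(m-1-|N(x)\cap V(T-v)|\big).$$
Rearranging gives $\sum_{x\in X}|N(x)\cap Y|\le (m-2)|X|$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:choice}}\label{sec:choice}
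Throughout this section, $T$ is a tree of order $m\ge4$ and $G$ is locally $2m$-cohesive.
Suppose that a vertex $x$ blocks a copy $T'$ of $T$. Then $T$ has at least $m-2$ leaves, and one of the following holds: $x\in Z$; or $d(x)=m-1$, $T'$ is a star and $N(x)$ is its set of leaves.
We begin with two lemmas that produce unblocked copies.

\begin{lem}\label{lem:unblocked}
Let $T'$ be a copy of $T$.
\begin{itemize}
\item[(1)] If some leaf of $T'$ has degree at most $m-1$ in $G$, then every vertex blocking $T'$ lies in $Z$.
\item[(2)] If $T'$ contains a vertex $x\in Z$, and at most one vertex of $T'$ is at distance more than two from $x$, then $T'$ is unblocked.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $T'$ is blocked by a vertex of degree $m-1$. Then $T'$ is a star, its center has degree at least $m-1$, and its leaves have degree at least $m$ by Lemma~\ref{lem:deg}(1).
This proves (1). It also shows that in (2), any vertex $y$ blocking $T'$ lies in $Z\setminus\{x\}$.
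By Lemma~\ref{lem:deg}(2), the $m-2\ge2$ neighbors of $y$ are then vertices of $T'$ at distance at least three from $x$, a contradiction.
\end{proof}

\begin{lem}\label{lem:build}
Let $xc\in E(G)$, and let $F$ be a set of at most one vertex with $F\cap N[x]=\emptyset$.
\begin{itemize}
\item[(1)] If $x\in Z$ and $T$ has at least $m-2$ leaves, then there is an unblocked copy of $T$ with all its vertices in $(N[x]\cup N[c])\setminus (F\cup W)$.
\item[(2)] If $d(x)=m-1$ and $T$ is a star, then there is a copy of $T$ with all its vertices in $N[c]\setminus(F\cup W)$ that has $x$ as a leaf.
\end{itemize}
\end{lem}

\begin{proof}
In (1), the tree $T$ consists of an edge with $\alpha\ge1$ leaves attached to one end and $\beta\ge0$ leaves attached to the other, where $\alpha+\beta=m-2$.
Map the first end to $c$ and the second to $x$.
As $\beta\le m-3$, we can attach $\beta$ vertices of $N(x)\setminus\{c\}$ to $x$.
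By Lemma~\ref{lem:deg}(2), the vertex $c$ still has at least $(m+1)-\beta-2\ge\alpha$ unused neighbors outside $F$, and we attach $\alpha$ of them to $c$.
All vertices of this copy are within distance two of $x$. So it avoids $W$ by Lemma~\ref{lem:deg}(2), and it is unblocked by Lemma~\ref{lem:unblocked}(2).

In (2), items (1) and (3) of Lemma~\ref{lem:deg} show that $c\notin W$ and that $c$ has at least $m$ neighbors outside $W$, one of which is $x$.
Take $c$ as the center, and as the leaves take $m-1$ of these neighbors that include $x$ and avoid $F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:choice}]
We first check that some unblocked copy of $T$ avoids $W$.
By Lemma~\ref{lem:deg}, the graph $G-(W\cup Z)$ is nonempty and has minimum degree at least $m-1$. So it contains a copy of $T$, which we may assume is blocked by a vertex $x$.
If $Z\neq\emptyset$, we apply Lemma~\ref{lem:build}(1) to any vertex of $Z$.
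If $Z=\emptyset$, we apply Lemma~\ref{lem:build}(2) to $x$, and the resulting star is unblocked by Lemma~\ref{lem:unblocked}(1).

The graph $G$ has a vertex of degree at least $m$, so no copy of $T$ is spanning.
Choose an unblocked copy $T_0$ avoiding $W$ and a component $B$ of $G-V(T_0)$ so that $|B|$ is maximum.
Put $R=V(G)\setminus B$ and $L=N(B)$. Then $L\subseteq V(T_0)$, and every vertex of $R\setminus L$ has all its neighbors in $R$.

Call a copy of $T$ {\it improving} if it lies in $G[R\setminus W]$ and misses a vertex of $L$. We have to show that no copy is improving.
If an improving copy misses $v\in L$, then $B\cup\{v\}$ lies in one component of its complement. So by the choice of $B$,
\begin{equation}\label{eq:blocked}
\mbox{every improving copy is blocked.}
\end{equation}

Let $T_1$ be any improving copy, let $v\in L\setminus V(T_1)$, and let $x$ be any vertex blocking $T_1$.
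As $N(x)\subseteq V(T_1)$, the vertex $x$ has no neighbor in $B$, and $v\notin N(x)$.
If $x\in B$, then $B=\{x\}$ and $v\in N(x)$, which is false. Therefore
$$x\in R\setminus L,\qquad N[x]\subseteq R\qquad\mbox{and}\qquad v\notin N[x].$$
We exclude three cases in turn. Since $T_1$ and $x$ are arbitrary, a case that has been excluded may afterwards be applied to other improving copies.

\medskip
\textbf{Case 1.} $x\in Z$, and $x$ has a neighbor $c\notin L$.
\medskip

Here $N[c]\subseteq R$. So Lemma~\ref{lem:build}(1) with $F=\{v\}$ gives an unblocked improving copy, contrary to \eqref{eq:blocked}.

\medskip
\textbf{Case 2.} $x\in Z$ and $N(x)\subseteq L$.
\medskip

As $L\subseteq V(T_0)$, we can write $V(T_0)=N(x)\cup\{v,v'\}$.

Suppose first that $v'\ne x$. By Lemma~\ref{lem:swap}, some vertex of $N(x)\cup\{v\}\subseteq L$ can be replaced by $x$ in $T_0$. The resulting copy is improving.
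It is connected, contains $x$, and has at most two vertices outside $N[x]$. So at most one of its vertices is at distance more than two from $x$.
By Lemma~\ref{lem:unblocked}(2) it is unblocked, contrary to \eqref{eq:blocked}.

Hence $v'=x$. Write $V(T_1)=N(x)\cup\{a,b\}$. As $T_1$ misses both $v$ and $x$, the vertices $a$ and $b$ lie outside $T_0$, and so outside $L$.
Take $c\in N(x)$. All vertices of $N(x)$ are leaves of $T_1$, so we may assume that the neighbor of $c$ in $T_1$ is $a$.
Since $\dist(x,a)=2$, Lemma~\ref{lem:deg}(2) gives $d(a)\ge m$. So $a$ has a neighbor $c'\notin V(T_1)$.
We have $c'\in R$ because $a\notin L$, and $c'\notin W$ because $\dist(x,c')\le3$.

Replacing the leaf $c$ of $T_1$ by $c'$ gives a copy $T_2$, which is improving since $c\in L$.
By \eqref{eq:blocked}, some vertex $y$ blocks $T_2$. We have $y\ne x$, as $c\notin V(T_2)$.
Since $d(y)\le m-1$, Lemma~\ref{lem:deg}(2) shows that $y$ has no neighbor in $N(x)$. Also $a$ is not a leaf of $T_2$, so $N(y)\subseteq\{b,c'\}$.
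As $d(y)\ge m-2\ge2$, it follows that $y\in Z$ and $b\in N(y)$. But $b\notin L$, so $T_2$ and $y$ fall under Case~1, a contradiction.

\medskip
\textbf{Case 3.} $d(x)=m-1$.
\medskip

Now $T$ is a star. We claim that some improving copy has $x$ as a leaf.
If $x$ has a neighbor $c\notin L$, this follows from Lemma~\ref{lem:build}(2) with $F=\{v\}$.
Otherwise $V(T_0)=N(x)\cup\{v\}$. Since $x$ does not block $T_0$, the center of $T_0$ lies in $N(x)$, and we replace the leaf $v$ of $T_0$ by $x$. This proves the claim.

By \eqref{eq:blocked} and Lemma~\ref{lem:unblocked}(1), this copy is blocked by a vertex of $Z$. Cases~1 and~2 show that this is impossible, and the proof is complete.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
\subsection{Sharpness of Theorem~\ref{main}}
The bound $2m$ cannot be lowered for any tree of order $m$.
Take $m+1$ copies of $K_m$ that share one vertex $h$ and are otherwise disjoint. This graph is $(2m-1)$-cohesive.
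Every connected subgraph of order $m$ contains $h$, and it contains no other vertex from at least two of the cliques. So its deletion disconnects the graph.

The restriction $m\ge3$ is needed, since for $n\ge3$ the star $K_{1,n}$ is $4$-cohesive and has no non-separating edge.

Pairs at distance four are needed as well.
Let $m\ge6$ and $n\ge 2m$, and attach a pendant vertex to each vertex in one side $A$ of $K_{n,n}$.
Any two pendant vertices are at distance four, so \eqref{eq:coh} holds with $c=2m$ for all pairs at distance at most three.
If a non-separating path of order $m$ contains a vertex of $A$, then it must end in the corresponding pendant vertex.
It therefore meets $A$ at most twice, each time next to one of its ends, and so has at most five vertices. Thus no such path exists.

\subsection{Related open problems}
Mader's problem \cite{Ma10} extends Theorem~\ref{thm:DT} to higher connectivity, and one may ask for a corresponding extension of Theorem~\ref{main}.

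\begin{prob}
For $k\ge2$ and $m\ge3$, what is the least $c$, if there is one, such that every $k$-connected $c$-cohesive graph $G$ contains, for every tree $T$ of order $m$, a copy $T'$ of $T$ with $G-V(T')$ $k$-connected?
\end{prob}

In a bipartite host graph, the natural degree threshold for a tree is the size $t$ of its larger color class; see \cite{CFPR} for the conjecture of Luo, Tian and Wu in this setting.
The count in Section~\ref{sec:move} adds up the contributions of the two classes, and so does not reach this threshold.

\begin{prob}
Let $G$ be bipartite, and let $T$, $v$, $X$ and $Y$ be as in Theorem~\ref{thm:move}. Suppose that both color classes of $T$ have size at most $t$, and that every vertex of $X$ has at least $t$ neighbors in $Y$. Must $G[Y]$ contain a copy of $T$?
\end{prob}

\end{document}
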